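\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb{C}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\gk}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\ak}{\mathfrak{a}}
\newcommand{\hk}{\mathfrak{h}}
\newcommand{\nk}{\mathfrak{n}}
\newcommand{\pk}{\mathfrak{p}}
\newcommand{\Uk}{\mathfrak{U}}
\newcommand{\Sk}{\mathfrak{S}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\hc}{\gamma^{0}}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
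\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}{Remark}

\title{Supersymmetric Shimura operators via the symmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sahi and Zhu proved that the Harish-Chandra homomorphism of the symmetric superpair $(\gl(2p|2q),\gl(p|q)\oplus\gl(p|q))$ sends the Shimura operators to multiples of the Type $BC$ interpolation polynomials of Sergeev and Veselov.

We give a short proof of this theorem, including the value of the multiple. Each eigenvalue at a hook partition is a normalized character value of an element of a symmetric group algebra, and this element is a polynomial in $p-q$. It is therefore enough to treat $q=0$, which takes one trace computation.
\end{abstract}

\maketitle

\section{Introduction}

The invariant differential operators on a Hermitian symmetric space have a natural basis indexed by partitions. It was constructed by Shimura \cite{Shi90}, who asked for the spectrum of its elements. Sahi and Zhang \cite{SZ19} answered the question in terms of Okounkov's interpolation polynomials of Type $BC$ \cite{Oko98}, and Sahi and Zhu \cite{SZhu} obtained the corresponding result for the superpair
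\[
\gk=\gl(2p|2q),\qquad \kk=\gl(p|q)\oplus\gl(p|q).
\]
This paper gives a simpler proof of the theorem of Sahi and Zhu.

Write $\Uk$ for the enveloping algebra of $\gk$ and put $\D=\Uk^\kk/(\Uk\kk)^\kk$. The Harish-Chandra homomorphism $\hc$ maps $\D$ to polynomials in $p+q$ variables. Let $\cH=\cH(p,q)$ be the set of partitions $\mu$ with $\mu_{p+1}\le q$. To each $\mu\in\cH$ are attached a Shimura operator $\sD_\mu\in\D$ (Section~\ref{sec:shimura}) and a specialized Sergeev--Veselov polynomial $J_\mu$ (Subsection~\ref{subsec:poly}). Let $H_\mu$ be the product of the hook lengths of $\mu$.

\begin{main}\label{thm:A}
For all $p,q$ and all $\mu\in\cH(p,q)$ we have $\hc(\sD_\mu)=k_\mu J_\mu$, where $k_\mu=(-2)^{|\mu|}/H_\mu$.
\end{main}

This is \cite[Theorem~A]{SZhu}, with a correction to the constant, which is printed there as $(-1)^{|\mu|}H_\mu$. Remark~\ref{rmk:constant} accounts for the difference.

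Theorem~\ref{thm:A} follows from two statements about the values of $\hc(\sD_\mu)$. Let $\rho$ be the restricted Weyl vector, and let $\lambda^\natural$ be the highest weight of the tensor representation of $\gl(p|q)$ labelled by $\lambda\in\cH$. The first statement says that the value at $2\lambda^\natural+\rho$ depends on $p$ and $q$ only through $p-q$.

\begin{main}\label{thm:B}
For any partitions $\mu,\lambda$ there is a polynomial $c_{\mu\lambda}(t)$ such that
\[
\hc(\sD_\mu)(2\lambda^\natural+\rho)=c_{\mu\lambda}(p-q)
\]
for all $p,q$ with $\mu,\lambda\in\cH(p,q)$.
\end{main}

The second identifies $c_{\mu\lambda}$ in terms of Okounkov's polynomial $I_\mu(z;h)$, defined in Eq.~\eqref{eqn:I}.

\begin{main}\label{thm:C}
We have $c_{\mu\lambda}(t)=2^{|\mu|}H_\mu^{-1}I_\mu(\lambda;t+\frac12)$.
\end{main}

The ideas are as follows. Let $V=\C^{p|q}$, so that $\gk=\End(V\oplus V)$. The projection $\omega$ onto the first summand commutes with $\kk$, so $\omega^{\otimes d}$ is a spherical vector in $\gk^{\otimes d}$. We apply a Shimura operator to this vector and compress the result to an endomorphism of $V^{\otimes d}$. One diagonal entry of that endomorphism is the value in Theorem~\ref{thm:B}. The whole calculation consists of permuting and contracting tensors, so its outcome is a combination of permutations with coefficients polynomial in $p-q$. This proves Theorem~\ref{thm:B}. For Theorem~\ref{thm:C} we may then take $q=0$ and $p$ large, and compare leading terms and zeros. Theorem~\ref{thm:A} follows because the points $2\lambda^\natural+\rho$ are Zariski dense.

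The first work on the super problem is due to Zhu \cite{Zhu}, who settled $p=q=1$ and reduced the general case to the sphericity of certain irreducible modules. Sahi and Zhu avoided that hypothesis. They proved that spherical weights are Zariski dense, deduced that the center of $\Uk$ surjects onto $\D$ and determined the image of $\hc$, and then studied central elements on generalized Verma modules. Parts of these arguments could now be replaced by substantial general results: Sherman's Cartan--Helgason theorem \cite{She}, and the Harish-Chandra isomorphism theorem of Reif, Sahi, Serganova and Sherman \cite{RSSS}, which follows earlier work of Alldridge \cite{All12}.

Our proof needs none of these steps or results. From the representation theory of Lie superalgebras it takes only Schur--Sergeev duality and the decomposition that defines $\sD_\mu$. It uses Weyl group invariance for the ordinary pair $(\gl(2N),\gl(N)\oplus\gl(N))$, but it does not assume the theorem of Sahi and Zhang. The supersymmetry of $\hc(\sD_\mu)$ is a consequence of the proof, as are the other two lettered theorems of \cite{SZhu} (Corollary~\ref{cor:center}).

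Several ingredients are borrowed. Treating the dimension as a variable is the idea behind Deligne's category $\mathrm{Rep}(GL_t)$ \cite{Del07}, and Lemma~\ref{lem:uniform} is an elementary instance of its universal property. The orthogonal version of this category was applied to Capelli eigenvalues in \cite{SSS22}, and the parameter $h$ plays the role of a dimension in \cite{SV09}. Pairing a spherical vector with an extreme weight functional is classical, and is done for irreducible modules in \cite{Zhu,SZhu}. The proof of Theorem~\ref{thm:C} follows the vanishing method of \cite{Sah94,SZ19}, in the form used for quantum immanants in \cite{Oko96}.

Section~\ref{sec:prelim} fixes notation and states the results we quote. Section~\ref{sec:shimura} expresses the Shimura operators through permutations. Theorem~\ref{thm:B} is proved in Section~\ref{sec:tensor}, and Theorems~\ref{thm:C} and~\ref{thm:A} in Section~\ref{sec:BC}.

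\section{Preliminaries}\label{sec:prelim}

Tensor products and permutations of tensor factors obey the sign rule throughout.

\subsection{The symmetric superpair}\label{subsec:pair}
Let $v_1,\dots,v_{p+q}$ be the standard basis of $V=\C^{p|q}$, the first $p$ vectors being even, and write $|k|$ for the parity of $v_k$. Let $A=\End(V)$, with matrix units $E_{kl}$, and let $M$ be the even algebra of $2\times2$ matrices, with matrix units $e_{ij}$. Then
\[
\gk=\End(V\oplus V)=M\otimes A,\qquad \kk=(\C e_{11}+\C e_{22})\otimes A,\qquad \pk^+=e_{12}\otimes A,\qquad \pk^-=e_{21}\otimes A.
\]
We use the invariant form $b(X,Y)=\frac12\str(XY)$.

The elements $x_k=(e_{12}+e_{21})\otimes E_{kk}$ span a Cartan subspace $\ak$. We take them as coordinates on $\ak^*=\C^{p+q}$, so that the symmetric algebra $\Sk(\ak)$ is $\C[x_1,\dots,x_{p+q}]$. The vectors $v_k^\pm=(v_k,\pm v_k)$ satisfy $x_lv_k^\pm=\pm\delta_{kl}v_k^\pm$. Let $\nk\subseteq\gk$ consist of the operators that are strictly lower triangular in the ordered basis
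\begin{equation}\label{eqn:basis}
v_1^+,\dots,v_{p+q}^+,\ v_{p+q}^-,\dots,v_1^-.
\end{equation}
This is the sum of the negative restricted root spaces, and $\gk=\nk\oplus\ak\oplus\kk$ is the Iwasawa decomposition. The Weyl vector $\rho$ of the positive restricted roots has coordinates
\[
\rho_i=2(p-q-i)+1\quad(1\le i\le p),\qquad \rho_{p+j}=2(q-j)+1\quad(1\le j\le q).
\]
Let $\pr:\Uk\to\Sk(\ak)$ be the projection along $\nk\Uk+\Uk\kk$. If $\sD\in\D$ is the class of $D\in\Uk^\kk$, its Harish-Chandra image is defined by
\begin{equation}\label{eqn:HC}
\hc(\sD)(\nu+\rho)=\pr(D)(\nu),\qquad \nu\in\ak^*.
\end{equation}
These are the conventions of \cite{SZhu} after conjugation by $\diag(1,\sqrt{-1})\otimes1$, which fixes $\Uk^\kk$ pointwise. We need only the following classical fact about $\hc$; see \cite[Chapter~II, \S5]{Hel84}.

\begin{thm}[Harish-Chandra]\label{cite:HC}
If $q=0$, every polynomial in the image of $\hc$ is invariant under permutations and sign changes of $x_1,\dots,x_p$.
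\end{thm}

\subsection{Schur--Sergeev duality}
For a partition $\lambda$ of $d$, let $\lambda'$ be its transpose, $S^\lambda$ the corresponding irreducible module of the symmetric group $S_d$, $\chi^\lambda$ its character, and $\varepsilon_\lambda\in\C S_d$ its central idempotent. Recall that $\dim S^\lambda=d!/H_\lambda$. For $\lambda\in\cH$ put
\[
\lambda^\natural=\bigl(\lambda_1,\dots,\lambda_p,\ \max(\lambda_1'-p,0),\dots,\max(\lambda'_q-p,0)\bigr)\in\C^{p+q}.
\]
Let $L_\lambda$ be the irreducible $\gl(V)$-module with highest weight $\lambda^\natural$ for the upper triangular Borel subalgebra.

\begin{thm}[\cite{Ser84,BR87}]\label{cite:SW}
Under the commuting actions of $\gl(V)$ and $S_d$,
\[
V^{\otimes d}=\bigoplus_{\lambda\in\cH,\ |\lambda|=d}L_\lambda\otimes S^\lambda.
\]
\end{thm}

We use the same symbol for an element of $\C S_d$ and its image in $\End(V^{\otimes d})=A^{\otimes d}$. For example,
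\begin{equation}\label{eqn:flip}
(1\;2)=\sum_{k,l}(-1)^{|l|}E_{kl}\otimes E_{lk}.
\end{equation}

\subsection{Interpolation polynomials}\label{subsec:poly}
Let $\mu$ have at most $N$ parts, let $h$ be a parameter, and put $u_i=z_i+h-i$ for $1\le i\le N$. Okounkov's polynomial with Jack parameter $1$ is
\begin{equation}\label{eqn:I}
I_\mu(z_1,\dots,z_N;h)=\sum_{\mathsf T}\prod_{(i,j)\in\mu}\Bigl(u_{\mathsf T(i,j)}^2-\bigl(j-i+h-\mathsf T(i,j)\bigr)^2\Bigr).
\end{equation}
The sum is over fillings of $\mu$ by $1,\dots,N$ that decrease weakly along rows and strictly down columns. If $N$ occurs in $\mathsf T$ then $\mathsf T(1,1)=N$, so setting $z_N=0$ gives the polynomial in $N-1$ variables. Thus the value $I_\mu(\lambda;h)$ at a partition $\lambda$ is a polynomial in $h$ that does not depend on $N$.

\begin{thm}[{\cite{Oko98,OO06}; see \cite[Section~2]{SV09} with $k=-1$}]\label{cite:Ok}
The polynomial $I_\mu$ is symmetric in $u_1^2,\dots,u_N^2$, and its leading term is the Schur polynomial $s_\mu(u_1^2,\dots,u_N^2)$. It vanishes at every partition $\lambda\not\supseteq\mu$, and
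\begin{equation}\label{eqn:diag}
I_\mu(\mu;h)=H_\mu\prod_{(i,j)\in\mu}(\mu_i-\mu_j'+j-i+2h-1).
\end{equation}
\end{thm}

Here and below, the leading term of a polynomial means its top homogeneous component.

Let $\Lambda^0\subseteq\Sk(\ak)$ be the algebra of \emph{even supersymmetric} polynomials. These are even in each variable and symmetric in the first $p$ and in the last $q$ variables; when $pq>0$, they also become independent of $t$ on setting $x_1=t$, $x_{p+1}=-t$. The algebra $\Lambda^0$ contains the power sums
\[
\pi_r=\sum_{k\le p}x_k^{2r}-\sum_{k>p}x_k^{2r},\qquad r\ge1.
\]
Define $\rho(h)\in\ak^*$ by $\rho(h)_i=2(h-i)$ and $\rho(h)_{p+j}=2(p+1-j-h)$, so that $\rho=\rho(p-q+\frac12)$.

\begin{thm}[{\cite[Propositions~6.3 and~6.4]{SV09}}]\label{cite:SV}
Let $\mu\in\cH$. For generic $h$ there is a unique $J_\mu(x;h)\in\Lambda^0$ of degree at most $2|\mu|$ that vanishes at $2\lambda^\natural+\rho(h)$ for all $\lambda\in\cH$ with $\lambda\not\supseteq\mu$, and satisfies
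\[
J_\mu(2\mu^\natural+\rho(h);h)=H_\mu\prod_{(i,j)\in\mu}(\mu_j'-\mu_i+i-j+1-2h).
\]
Its coefficients are polynomials in $h$.
\end{thm}

In the notation of \cite{SV09}, this is the deformed interpolation polynomial with label $\mu'$ and parameters $(-1,1-h)$, evaluated at $\frac12(x-\rho(h))$. The polynomial in Theorem~\ref{thm:A} is the specialization made in \cite[Section~6]{SZhu}:
\[
J_\mu(x):=J_\mu\bigl(x;p-q+\tfrac12\bigr).
\]

\section{Supersymmetric Shimura Operators}\label{sec:shimura}

By \cite[Theorem~3.2]{CW01}, we have multiplicity-free decompositions into irreducible $\kk$-modules
\[
\Sk^m(\pk^+)=\bigoplus_{\mu\in\cH,\ |\mu|=m}W_\mu,\qquad \Sk^m(\pk^-)=\bigoplus_{\mu\in\cH,\ |\mu|=m}W_\mu^*,\qquad W_\mu\cong L_\mu\otimes L_\mu^*.
\]
The form $b$ identifies $\pk^-$ with the dual of $\pk^+$. By Eq.~\eqref{eqn:flip}, the invariant tensor representing the identity of $\pk^+$ is
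\begin{equation}\label{eqn:Omega}
\Omega=2\,(e_{21}\otimes e_{12})\otimes(1\;2)\in\pk^-\otimes\pk^+,
\end{equation}
where we write $\gk^{\otimes r}=M^{\otimes r}\otimes A^{\otimes r}$. As in \cite{SZ19,SZhu}, the pairing of symmetric powers is normalized so that $\Omega^m/m!\in\Sk^m(\pk^-)\otimes\Sk^m(\pk^+)$ represents the identity of $\Sk^m(\pk^+)$. Its component $1_\mu\in W_\mu^*\otimes W_\mu$ represents the identity of $W_\mu$.

\begin{defn}
Let $D_\mu\in\Uk^\kk$ be the image of $1_\mu$ under the multiplication map $\Sk(\pk^-)\otimes\Sk(\pk^+)\to\Uk$. The \emph{Shimura operator} $\sD_\mu$ is the class of $D_\mu$ in $\D$.
\end{defn}

\begin{lem}\label{lem:formula}
Let $m=|\mu|$ and $\tau=(1\;\,m+1)(2\;\,m+2)\cdots(m\;\,2m)\in S_{2m}$. The multiplication map $\gk^{\otimes2m}\to\Uk$ sends
\[
\Delta_\mu:=\frac{2^m}{m!}\,\bigl(e_{21}^{\otimes m}\otimes e_{12}^{\otimes m}\bigr)\otimes\bigl((1\otimes\varepsilon_\mu)\tau\bigr)
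\]
to $D_\mu$. Here $1\otimes\varepsilon_\mu$ means $\varepsilon_\mu$ acting in the last $m$ positions.
\end{lem}

\begin{proof}
By Eq.~\eqref{eqn:Omega}, the same tensor without $1\otimes\varepsilon_\mu$ maps to $\Omega^m/m!$ in $\Sk^m(\pk^-)\otimes\Sk^m(\pk^+)$. The first summand $\gl(V)$ of $\kk$ acts on $(\pk^+)^{\otimes m}=\End(V^{\otimes m})$ by left multiplication. By Theorem~\ref{cite:SW}, left multiplication by $\varepsilon_\mu$ is the projection onto the $L_\mu$-isotypic component for this action. It therefore induces the projection of $\Sk^m(\pk^+)$ onto $W_\mu$, and this projection takes $\Omega^m/m!$ to $1_\mu$.
\end{proof}

\section{Spherical Vectors in Tensor Space}\label{sec:tensor}

Let $\gk$ act on $\gk^{\otimes d}=\End((V\oplus V)^{\otimes d})$ by the adjoint action, written $X\cdot T$. The element $\omega=e_{11}\otimes1$ commutes with $\kk$, so $\kk$ annihilates $\omega_d:=\omega^{\otimes d}$.

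\subsection{A matrix coefficient}
Define $\iota:V\to V\oplus V$ and $\beta:V\oplus V\to V$ by $\iota(v)=(v,-v)$ and $\beta(v,v')=v+v'$, and set
\[
\Phi:\gk^{\otimes d}\to\End(V^{\otimes d}),\qquad \Phi(T)=\beta^{\otimes d}\circ T\circ\iota^{\otimes d}.
\]
Thus $\Phi$ applies the functional $e\mapsto(1,1)\,e\,(1,-1)^{\mathrm t}$ to each factor of $M^{\otimes d}$ and leaves $A^{\otimes d}$ alone. In particular $\Phi(\omega_d)=1$.

Let $\lambda\in\cH$ with $|\lambda|=d$. Choose a highest weight vector $v\in L_\lambda$, and let $v^*\in L_\lambda^*$ be $1$ on $v$ and $0$ on the other weight spaces. Choose a basis $y_i$ of $S^\lambda$, with dual basis $y_i^*$. Using Theorem~\ref{cite:SW}, define
\[
\langle B\rangle_\lambda=\frac1{\dim S^\lambda}\sum_i(v^*\otimes y_i^*)\bigl(B(v\otimes y_i)\bigr),\qquad B\in\End(V^{\otimes d}).
\]
If $B\in\C S_d$, then $\langle B\rangle_\lambda=\chi^\lambda(B)/\chi^\lambda(1)$.

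\begin{prop}\label{prop:coeff}
For every $D\in\Uk$ we have $\pr(D)(2\lambda^\natural)=\langle\Phi(D\cdot\omega_d)\rangle_\lambda$.
\end{prop}

\begin{proof}
Put $f(T)=\langle\Phi(T)\rangle_\lambda$. The span of the $v_k^-$ is stable under $\ak+\nk$, and it is both the image of $\iota$ and the kernel of $\beta$. So each $X\in\ak+\nk$ determines $X',X''\in\gl(V)$ with $\beta X=X'\beta$ and $X\iota=\iota X''$. For homogeneous $X$ and $T$ this gives
\[
\Phi(X\cdot T)=X'\,\Phi(T)-(-1)^{|X||T|}\,\Phi(T)\,X'',
\]
where $X'$ and $X''$ act on the $\gl(V)$-module $V^{\otimes d}$.

If $X\in\nk$, the order \eqref{eqn:basis} shows that $X'$ is strictly lower triangular and $X''$ is strictly upper triangular. Then $v^*\circ X'=0$ and $X''v=0$, so $f(X\cdot T)=0$. If $X=x_k$, then $X'=E_{kk}=-X''$, so $f(x_k\cdot T)=2\lambda^\natural_k\,f(T)$. Hence $D\mapsto f(D\cdot\omega_d)$ vanishes on $\nk\Uk+\Uk\kk$. Since $f(\omega_d)=1$, its restriction to $\Sk(\ak)$ is evaluation at $2\lambda^\natural$.
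\end{proof}

\begin{cor}\label{cor:vanish}
If $\lambda,\mu\in\cH$ and $|\lambda|<|\mu|$, then $\hc(\sD_\mu)(2\lambda^\natural+\rho)=0$.
\end{cor}

\begin{proof}
We have $[\pk^+,[\pk^+,\omega]]=0$. By the Leibniz rule, a product of more than $d$ elements of $\pk^+$ annihilates $\omega_d$. So $D_\mu\cdot\omega_d=0$ for $d=|\lambda|$, and Proposition~\ref{prop:coeff} applies.
\end{proof}

\subsection{Dependence on the superdimension}
We now let $p$ and $q$ vary. Call a tensor $T\in\gk^{\otimes r}$, given for every $(p,q)$, \emph{uniform} if it is obtained from one fixed element of $M^{\otimes r}\otimes\C[t]S_r$ by setting $t=p-q$.

\begin{lem}\label{lem:uniform}
The following operations preserve uniformity:
\begin{enumerate}
\item permuting the factors of $\gk^{\otimes r}$;
\item replacing the last two factors by their product in the associative algebra $M\otimes A$.
\end{enumerate}
\end{lem}

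\begin{proof}
Operation (1) permutes the factors of $M^{\otimes r}$ and acts on $S_r$ by conjugation.

For (2), the effect on $M^{\otimes r}$ does not involve $p,q$, so consider $A^{\otimes r}$. Let $\str_r:A^{\otimes r}\to A^{\otimes(r-1)}$ be the supertrace in the last factor, and let $\sigma=(r-1\;\,r)$. The map $\str_r$ is a homomorphism of $A^{\otimes(r-1)}$-bimodules, with
\[
\str_r(1)=p-q,\qquad \str_r(\sigma)=1,
\]
the latter by Eq.~\eqref{eqn:flip}. In $A\otimes A$ we have $(a\otimes a')\sigma=(a\otimes1)\sigma(a'\otimes1)$, whose partial supertrace is $aa'$. So multiplying the last two factors sends $w\in S_r$ to $\str_r(w\sigma)$. If $w\sigma\in S_{r-1}$, the result is $(p-q)\,w\sigma$. Otherwise $w\sigma=w_1\sigma w_2$ with $w_1,w_2\in S_{r-1}$, and the result is $w_1w_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $m=|\mu|$ and $d=|\lambda|$. The formula for $\Delta_\mu$ makes sense for all $(p,q)$, and $\Delta_\mu\otimes\omega_d$ is uniform. The superbracket is the product minus the product of the transposed tensor. Hence the action map $\gk\otimes\gk^{\otimes d}\to\gk^{\otimes d}$ is a fixed signed sum of composites of the operations in Lemma~\ref{lem:uniform}. Starting from $\Delta_\mu\otimes\omega_d$, apply it $2m$ times, each time to the last $d+1$ factors. The result is uniform, and by Lemma~\ref{lem:formula} it equals $D_\mu\cdot\omega_d$ whenever $\mu\in\cH(p,q)$.

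Applying $\Phi$, we find $\zeta(t)\in\C[t]S_d$, independent of $p$ and $q$, with $\Phi(D_\mu\cdot\omega_d)=\zeta(p-q)$. By Eq.~\eqref{eqn:HC} and Proposition~\ref{prop:coeff}, the theorem holds with
\[
c_{\mu\lambda}(t)=\chi^\lambda(\zeta(t))/\chi^\lambda(1).\qedhere
\]
\end{proof}

\section{Type BC Interpolation Polynomials}\label{sec:BC}

\subsection{The even case}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $m=|\mu|$. Take $q=0$, $p=N>\max(m,|\lambda|)$ and $h=N+\frac12$. The substitution $x=2z+\rho$ then reads $x_i=2u_i$.

\emph{Step 1: the leading term.} For $X_1,\dots,X_{2m}\in\gk$, the Poincar\'e--Birkhoff--Witt theorem shows that $\pr(X_1\cdots X_{2m})$ equals $\pr(X_1)\cdots\pr(X_{2m})$ up to terms of degree less than $2m$. Now $\nk+\kk$ is orthogonal to $\ak$ and the $x_k$ are orthonormal, so $\pr(X)=\sum_kb(X,x_k)x_k$ for $X\in\gk$. With $U=\diag(u_1,\dots,u_N)$ this gives
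\[
\pr(e_{12}\otimes a)=\pr(e_{21}\otimes a)=\tr(aU),\qquad a\in A.
\]
By Lemma~\ref{lem:formula}, the leading term of $\hc(\sD_\mu)$ is therefore
\[
\frac{2^m}{m!}\tr\bigl((1\otimes\varepsilon_\mu)\,\tau\,U^{\otimes2m}\bigr)
=\frac{2^m}{m!}\tr\bigl(\varepsilon_\mu\,(U^2)^{\otimes m}\bigr)
=\frac{2^m}{H_\mu}\,s_\mu(u_1^2,\dots,u_N^2).
\]
The first equality uses $\tr(\tau(B\otimes C))=\tr(BC)$ for $B,C\in\End(V^{\otimes m})$. The second holds because $\varepsilon_\mu V^{\otimes m}$ is a sum of $m!/H_\mu$ copies of $L_\mu$.

\emph{Step 2: interpolation.} Set
\[
G(z)=\hc(\sD_\mu)(2z+\rho)-2^mH_\mu^{-1}I_\mu(z;h).
\]
By Step~1 and Theorems~\ref{cite:HC} and~\ref{cite:Ok}, $G$ is a symmetric polynomial of degree less than $m$ in the $u_i^2$. So $G=\sum_{|\nu|<m}a_\nu I_\nu$. By Corollary~\ref{cor:vanish} and Theorem~\ref{cite:Ok}, $G$ vanishes at every partition of size less than $m$.

Suppose $G\ne0$, and take $\nu$ minimal under inclusion with $a_\nu\neq0$. Then $0=G(\nu)=a_\nu I_\nu(\nu;h)$. But the factors of $I_\nu(\nu;h)/H_\nu$ in Eq.~\eqref{eqn:diag} are $\nu_i+j+(N-\nu_j')+(N-i)>0$, a contradiction.

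Hence $G=0$, and $c_{\mu\lambda}(N)=2^mH_\mu^{-1}I_\mu(\lambda;N+\frac12)$ for all large $N$. Both sides are polynomials in $N$, so they agree identically.
\end{proof}

\subsection{The general case}
It remains to compare $J_\mu$ with $I_\mu$. The next lemma is essentially contained in \cite{SV09}. We include a proof to fix the signs and the transposition.

\begin{lem}\label{lem:restrict}
For $\lambda,\mu\in\cH$ we have $J_\mu(2\lambda^\natural+\rho)=(-1)^{|\mu|}I_\mu(\lambda;p-q+\frac12)$.
\end{lem}

\begin{proof}
Let $m=|\mu|$ and $P_r(z)=\sum_{i\le N}\bigl(u_i^{2r}-(h-i)^{2r}\bigr)$. For $N\ge m$, Theorem~\ref{cite:Ok} gives a unique polynomial $Q$ over $\C[h]$ with $I_\mu=Q(P_1,\dots,P_m)$, and $Q$ has degree $m$ when $P_r$ is given degree $r$. Both $I_\mu$ and the $P_r$ are compatible with setting $z_N=0$, so $Q$ is independent of $N$.

For $\lambda\in\cH$ we have
\[
P_r(\lambda)=\sum_{(i,j)\in\lambda}\bigl((h+j-i)^{2r}-(h+j-i-1)^{2r}\bigr)
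=4^{-r}\bigl(\pi_r(2\lambda^\natural+\rho(h))-\pi_r(\rho(h))\bigr).
\]
For the first equality, telescope along all rows. For the second, telescope along the first $p$ rows and then down what remains of the first $q$ columns. So substituting $4^{-r}(\pi_r(x)-\pi_r(\rho(h)))$ for $P_r$ in $Q$ gives $R(x;h)\in\Lambda^0[h]$, of degree at most $2m$ in $x$, such that
\[
R(2\lambda^\natural+\rho(h);h)=I_\mu(\lambda;h)\qquad\text{for all }\lambda\in\cH.
\]
By Theorem~\ref{cite:Ok}, $(-1)^mR$ satisfies the conditions of Theorem~\ref{cite:SV}. Thus $J_\mu(x;h)=(-1)^mR(x;h)$ for generic $h$, and hence for all $h$. Take $h=p-q+\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For every $\lambda\in\cH$, Theorems~\ref{thm:B} and~\ref{thm:C} and Lemma~\ref{lem:restrict} give
\[
\hc(\sD_\mu)(2\lambda^\natural+\rho)=\frac{2^{|\mu|}}{H_\mu}\,I_\mu\bigl(\lambda;p-q+\tfrac12\bigr)=\frac{(-2)^{|\mu|}}{H_\mu}\,J_\mu(2\lambda^\natural+\rho).
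\]
The $\lambda^\natural$ include all integer points $(n_1,\dots,n_{p+q})$ with $n_1\ge\dots\ge n_p\ge q$ and $n_{p+1}\ge\dots\ge n_{p+q}\ge0$. These are Zariski dense in $\C^{p+q}$, so $\hc(\sD_\mu)=k_\mu J_\mu$.
\end{proof}

\begin{rmk}\label{rmk:constant}
The constant can be checked in $\gl(2)$. For $p=1$, $q=0$ and $\mu=(m)$ we have $D_\mu=\frac{2^m}{m!}e_{21}^me_{12}^m$ in $\Uk$. Its image has leading term $x_1^{2m}/(2^mm!)$, while $J_\mu$ has leading term $(-\frac14)^mx_1^{2m}$. The ratio is $(-2)^m/m!$.

The value $(-1)^{|\mu|}H_\mu$ in the arXiv text of \cite{SZhu} comes from two slips in the final comparison of leading terms. The identity $s_{(1)}^m/m!=\sum_{|\mu|=m}s_\mu/H_\mu$ is quoted with $H_\mu$ in place of $1/H_\mu$, and halving the variables is taken to contribute $2^{-m}$ instead of $4^{-m}$. Correcting these gives our $k_\mu$. If $b$ is replaced by $2b$, the constant becomes $(-1)^{|\mu|}/H_\mu$.
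\end{rmk}

\begin{rmk}
The value $J_\mu(2\mu^\natural+\rho)$ can be zero; for $\mu=(1)$ it is $2(q-p)$. It then does not normalize $J_\mu$, which is why $J_\mu$ is defined by specializing $h$. Similarly, an element of $\Lambda^0$ of degree at most $2d$ need not be determined by its values at the points with $|\lambda|\le d$. For $p=q=1$, the polynomial $x_1^2-x_2^2$ vanishes at both points with $|\lambda|\le1$. The proof above is unaffected, because it uses uniqueness of interpolation only for $q=0$ or for generic $h$.
\end{rmk}

\subsection{Central elements}
The following statements are steps towards Theorem~\ref{thm:A} in \cite{SZhu}, where (2) and (3) are Theorems~B and~C. Here they are consequences. The use of power sums in (2) is taken from that paper.

\begin{cor}\label{cor:center}
\leavevmode
\begin{enumerate}
\item The map $\hc$ is an isomorphism of $\D$ onto $\Lambda^0$.
\item Each $\sD_\mu$ is the class of a central element $Z_\mu\in\Uk$.
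\item For $\lambda\in\cH$, the element $Z_\mu$ acts on $\Uk\otimes_{\Uk(\kk+\pk^+)}W_\lambda$ by $k_\mu J_\mu(2\lambda^\natural+\rho)$, which is $0$ unless $\lambda\supseteq\mu$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Since $\Uk=\Uk\kk\oplus\Sk(\pk^-)\Sk(\pk^+)$ as a $\kk$-module, the $\sD_\mu$ form a basis of $\D$. By the proof of Lemma~\ref{lem:restrict}, the leading term of $(-4)^{|\mu|}J_\mu$ is obtained from the Schur function $s_\mu$ by replacing the $r$-th power sum with $\pi_r$. These hook Schur polynomials, for $\mu\in\cH$, form a basis of $\Lambda^0$ \cite{BR87,Ste85}. So $\hc$ maps a basis to a basis.

(2) Let $\hk=\ak\oplus(\hk\cap\kk)$ consist of the operators that are diagonal in the basis \eqref{eqn:basis}, and regard $\ak^*$ as a subspace of $\hk^*$. Then $\rho$ is also the Weyl vector of the upper triangular Borel subalgebra. A central element $Z$ lies in $\xi(Z)+\nk\Uk$, where $\xi(Z)\in\Sk(\hk)$ gives its eigenvalue as a function of the highest weight. Hence
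\begin{equation}\label{eqn:res}
\pr(Z)=\xi(Z)|_{\ak^*}.
\end{equation}
By \cite[Theorems~13.1.1 and~13.4.1]{Mus12}, the supersymmetric power sum of degree $2r$ on $\hk^*$ has the form $\nu\mapsto\xi(Z)(\nu-\rho)$ for some central $Z$. Its restriction to $\ak^*$ is $2^{1-2r}\pi_r$. As $J_\mu$ is a polynomial in the $\pi_r$, the claim follows from Theorem~\ref{thm:A} and (1).

(3) The induced module is a highest weight module for the Borel subalgebra that is upper triangular in the basis $(v_1,0),\dots,(v_{p+q},0),(0,v_{p+q}),\dots,(0,v_1)$. Its highest weight is $\lambda^\natural$ on the first summand of $\kk$ and $-\lambda^\natural$ on the second. Conjugation by the even matrix taking this basis to \eqref{eqn:basis} fixes $Z_\mu$ and carries the weight to $2\lambda^\natural\in\ak^*$. By Eq.~\eqref{eqn:res}, $Z_\mu$ acts by $\hc(\sD_\mu)(2\lambda^\natural+\rho)$. Now apply Theorems~\ref{thm:A} and~\ref{cite:SV}.
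\end{proof}

\begin{thebibliography}{RSSS26}

\bibitem[All12]{All12} A.~Alldridge, \emph{The Harish-Chandra isomorphism for reductive symmetric superpairs}, Transform. Groups \textbf{17} (2012), 889--919.

\bibitem[BR87]{BR87} A.~Berele and A.~Regev, \emph{Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras}, Adv. Math. \textbf{64} (1987), 118--175.

\bibitem[CW01]{CW01} S.-J.~Cheng and W.~Wang, \emph{Howe duality for Lie superalgebras}, Compositio Math. \textbf{128} (2001), 55--94.

\bibitem[Del07]{Del07} P.~Deligne, \emph{La cat\'egorie des repr\'esentations du groupe sym\'etrique $S_t$, lorsque $t$ n'est pas un entier naturel}, Algebraic groups and homogeneous spaces, Tata Inst. Fund. Res., Mumbai, 2007, 209--273.

\bibitem[Hel84]{Hel84} S.~Helgason, \emph{Groups and geometric analysis}, Academic Press, 1984.

\bibitem[Mus12]{Mus12} I.~M.~Musson, \emph{Lie superalgebras and enveloping algebras}, Grad. Stud. Math. 131, Amer. Math. Soc., 2012.

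\bibitem[Oko96]{Oko96} A.~Okounkov, \emph{Quantum immanants and higher Capelli identities}, Transform. Groups \textbf{1} (1996), 99--126.

\bibitem[Oko98]{Oko98} A.~Okounkov, \emph{$BC$-type interpolation Macdonald polynomials and binomial formula for Koornwinder polynomials}, Transform. Groups \textbf{3} (1998), 181--207.

\bibitem[OO06]{OO06} A.~Okounkov and G.~Olshanski, \emph{Limits of $BC$-type orthogonal polynomials as the number of variables goes to infinity}, Contemp. Math. \textbf{417} (2006), 281--318.

\bibitem[RSSS26]{RSSS} S.~Reif, S.~Sahi, V.~Serganova and A.~Sherman, \emph{The Harish-Chandra isomorphism for supersymmetric spaces and ghost distributions}, arXiv:2606.11407.

\bibitem[Sah94]{Sah94} S.~Sahi, \emph{The spectrum of certain invariant differential operators associated to a Hermitian symmetric space}, Lie theory and geometry, Progr. Math. 123, Birkh\"auser, 1994, 569--576.

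\bibitem[SSS22]{SSS22} S.~Sahi, H.~Salmasian and V.~Serganova, \emph{Capelli operators for spherical superharmonics and the Dougall--Ramanujan identity}, Transform. Groups \textbf{27} (2022).

\bibitem[SZ19]{SZ19} S.~Sahi and G.~Zhang, \emph{Positivity of Shimura operators}, Math. Res. Lett. \textbf{26} (2019), 587--626.

\bibitem[SZhu23]{SZhu} S.~Sahi and S.~Zhu, \emph{Eigenvalues of supersymmetric Shimura operators and interpolation polynomials}, arXiv:2312.08661.

\bibitem[Ser84]{Ser84} A.~N.~Sergeev, \emph{The tensor algebra of the identity representation as a module over the Lie superalgebras $\mathfrak{Gl}(n,m)$ and $Q(n)$}, Mat. Sb. \textbf{123} (1984), 422--430.

\bibitem[SV09]{SV09} A.~N.~Sergeev and A.~P.~Veselov, \emph{$BC_\infty$ Calogero--Moser operator and super Jacobi polynomials}, Adv. Math. \textbf{222} (2009), 1687--1726.

\bibitem[She24]{She} A.~Sherman, \emph{On the Cartan--Helgason theorem for supersymmetric pairs}, arXiv:2403.19145.

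\bibitem[Shi90]{Shi90} G.~Shimura, \emph{Invariant differential operators on Hermitian symmetric spaces}, Ann. of Math. \textbf{132} (1990), 237--272.

\bibitem[Ste85]{Ste85} J.~R.~Stembridge, \emph{A characterization of supersymmetric polynomials}, J. Algebra \textbf{95} (1985), 439--444.

\bibitem[Zhu25]{Zhu} S.~Zhu, \emph{Shimura operators for certain Hermitian symmetric superpairs}, J. Lie Theory \textbf{35} (2025), 377--410.

\end{thebibliography}

\end{document}
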